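\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Pell equations and Fibonacci numbers of arbitrary orders]{On the Coordinates of Pell Equations which are Generalized Fibonacci Numbers of Arbitrary Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be the union of the $k$--generalized Fibonacci sequences over all $k\ge2$. We prove that the equation $x^2-dy^2=\pm1$ has at most one positive solution with $x\in\cF$, apart from explicit parametric families and a finite, effectively computable set of exceptions. Ddamulira and Luca treated the case in which the two numbers have the same order $k$. We obtain the same kind of classification for the right--hand sides $\pm2$ and $\pm4$. For every $N\neq0$, we show that the number of solutions of $x^2-dy^2=N$ with $x\in\cF$ is bounded in terms of $N$ alone. The same holds for $y\in\cF$, unless $(d,N)=(5f^2,\pm4f^2)$.
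\end{abstract}

\maketitle

\section{Introduction}

Fix a positive nonsquare integer $d$. We list the positive solutions of
\begin{equation}\label{eq:pell}
x^2-dy^2=\pm1
\end{equation}
in increasing order as $(x_n,y_n)$, $n\ge1$, so that $x_n+y_n\sqrt d=(x_1+y_1\sqrt d)^n$. We write $\epsilon:=x_1^2-dy_1^2$.

Luca and Togb\'e \cite{LT} showed that two of the $x_n$ are Fibonacci numbers only if $d=2$. Luca, Montejano, Szalay and Togb\'e \cite{LMST} showed that two of them are Tribonacci numbers only if $d\in\{2,3\}$. The Fibonacci problem for $x^2-dy^2=\pm4$ was solved in \cite{KLT}.

For $k\ge2$, the generalized Fibonacci sequence of order $k$ is given by $F^{(k)}_m=0$ for $2-k\le m\le0$, $F_1^{(k)}=1$, and
$$
F_m^{(k)}=F_{m-1}^{(k)}+\cdots+F_{m-k}^{(k)}\qquad(m\ge2).
$$
One has $F_m^{(k)}=2^{m-2}$ for $2\le m\le k+1$, and
\begin{equation}\label{eq:block}
F^{(k)}_{m}=2^{m-2}-(r+2)2^{r-1}\qquad\text{for}\quad m=k+2+r,\quad 0\le r\le k.
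\end{equation}
Ddamulira and Luca \cite{DL} solved the system $x_{n_1}=F^{(k)}_{m_1}$, $x_{n_2}=F^{(k)}_{m_2}$ with $n_1<n_2$ for all $k\ge4$. Its solutions form two families, with $(n_1,n_2)=(1,2)$ and $(1,3)$. The order $k$ is the same in both equations.

For the equation $x^2-dy^2=N$, Hajdu and Sebesty\'en \cite{HS} described the recurrences having infinitely many terms among the coordinates of the solutions, and bounded the number of such terms for the other recurrences. Faye and Luca \cite{FL} proved that, for $N=1$ and large $d$, at most two $y$--coordinates lie in a fixed binary recurrence with real roots.

All these results concern one recurrence at a time. Here we study the set
$$
\cF:=\{F_m^{(k)}:\ k\ge2,\ m\ge1\},
$$
so that each solution may have its own order, and we allow any right--hand side $N$.

\section{Main Results}

Put
$$
\cA:=\{3\cdot2^b+b-3:\ b\ge1\}=\{4,11,24,49,\ldots\}.
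$$
The constants $C_1,C_2,C_3$ of this paper are absolute and effectively computable.

\begin{thm}\label{thm:1}
Let $d$ be a positive nonsquare integer and let $k_1,k_2\ge2$ be arbitrary. Suppose that
$$
x_{n_1}=F_{m_1}^{(k_1)},\qquad x_{n_2}=F_{m_2}^{(k_2)},\qquad 1\le n_1<n_2,\qquad x_{n_2}>C_1.
$$
Then $\epsilon=1$, $x_1=2^a$ for some $a\ge1$, and either
\begin{itemize}
\item[(i)] $(n_1,n_2)=(1,2)$; or
\item[(ii)] $(n_1,n_2)\in\{(1,3),(2,3)\}$ and $a\in\cA$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:2}
Let $d$ be a positive nonsquare integer and $N\in\{2,4\}$. Suppose that two positive solutions of $x^2-dy^2=\pm N$ have $x$--coordinates $u_1<u_2$ in $\cF$, with $u_2>C_1$. Then both satisfy $x^2-dy^2=N$, and
$$
u_1=2^a,\qquad u_2=\frac{2^{3a+2}}N-3\cdot2^a\qquad\text{for some }a\in\cA.
$$
\end{thm}

All these families occur, for instance with $d=4^a-N$. Indeed, $2^{2a+1}-1=F^{(2a+1)}_{2a+3}$, and for $a=3\cdot2^b+b-3\in\cA$ formula \eqref{eq:block} gives
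$$
2^{3a+j}-3\cdot2^a=F^{(2a+b+j-1)}_{3a+j+2}\qquad(j=0,1,2).
$$
Since $x_n^2\ge d-1$, we get a complete description for $d>C_1^2+1$. If $\epsilon=1$ and $x_1=2^a$, then $\{n:x_n\in\cF\}$ equals $\{1,2,3\}$ for $a\in\cA$ and $\{1,2\}$ for $a\notin\cA$. In all other cases this set has at most one element. The first triple of the family occurs for $d=255$, and consists of $16$, $511=F_{11}^{(9)}$ and $16336=F_{16}^{(10)}$.

We have not computed $C_1$, nor listed the finitely many solutions below it, as was done in \cite{DL} for equal orders. Sporadic solutions do exist: for $d=2$, the numbers $1,3,7$ all lie in $\cF$.

Our last theorem covers every right--hand side and both coordinates. Let $\tau$ be the divisor function.

\begin{thm}\label{thm:3}
Let $d$ be a positive nonsquare integer and $N$ a nonzero integer. The equation
\begin{equation}\label{eq:N}
x^2-dy^2=N
\end{equation}
has at most $C_2\tau(|N|)$ positive solutions with $x\in\cF$ and $x\ge|N|$. It has at most $C_2\tau(|N|)$ positive solutions with $y\in\cF$ and $y\ge|N|$, unless $(d,N)=(5f^2,\pm4f^2)$ for an integer $f$.
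\end{thm}

Only $O((\log|N|)^2)$ elements of $\cF$ are smaller than $|N|$. So the total number of solutions in question is $O(\tau(|N|)+(\log|N|)^2)$, uniformly in $d$. The exception is necessary, because $5(F_m^{(2)})^2+4(-1)^m$ is always a square.

The elimination of the fundamental unit between linear forms in logarithms follows \cite{LMST,DL}. Replacing a dominant root by $2$ in order to compare different orders is an idea of Bravo and Luca \cite{BL} and Marques \cite{Mar}. Expansions to second order were used in \cite{GL,DL}. For Theorems \ref{thm:1} and \ref{thm:2} we extract from such expansions a quantity which must agree for the two solutions, see \eqref{eq:inv}.

Theorem \ref{thm:3} needs a further argument, since the linear form attached to three solutions of the same order can vanish. We then have to show that the powers of the dominant root are not too close to quadratic units. Liouville's inequality gives this with an exponent that grows with $k$. Proposition \ref{prop:approx} gives it with an absolute exponent.

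\section{Preliminary Results}

\subsection{Notation}
All implied constants are absolute and effectively computable, and ``large'' means larger than such a constant. We write $h(\cdot)$ for the absolute logarithmic height, $\|\cdot\|$ for the distance to the nearest integer, and $\varphi:=(1+\sqrt5)/2$. Given a large parameter $X$, a quantity is \emph{negligible} if it is $O(\exp(-X^{c}))$ for an effective absolute $c>0$. A negligible rational number with denominator $X^{O(1)}$ is zero.

\subsection{Generalized Fibonacci numbers}
The polynomial $x^k-x^{k-1}-\cdots-1$ is irreducible. It has one root $\alpha\in(2-2^{1-k},2)$, which is a unit, and its other roots $\alpha'$ satisfy $|\alpha'|<1$. Put $f_k(x):=(x-1)/(2+(k+1)(x-2))$. For $k\ge2$ and $m\ge1$ we have
\begin{gather*}
|F_m^{(k)}-f_k(\alpha)\alpha^{m-1}|<1/2,\qquad \alpha^{m-2}\le F_m^{(k)}\le\alpha^{m-1},\\
1/2<f_k(\alpha)<3/4,\qquad |f_k(\alpha')|<1,\qquad h(f_k(\alpha))<3\log k;
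\end{gather*}
see \cite{DD} and \cite[Section 3.2]{DL}. By \cite[Section 5]{DL},
\begin{equation}\label{eq:norm}
|\mathcal N_{\Q(\alpha)/\Q}(2f_k(\alpha))|<1\qquad(k\ge2).
\end{equation}

We attach to each $F\in\cF$ an \emph{order} $k$, an \emph{index} $m$ and a \emph{main term} $\gamma$. If $F$ is a power of $2$, we write $F=2^{m-2}$ and put $k:=\infty$, $\alpha:=2$, $\gamma:=F$. Otherwise we fix a representation $F=F_m^{(k)}$, in which necessarily $m\ge k+2$, and put $\gamma:=f_k(\alpha)\alpha^{m-1}$. In both cases $|F-\gamma|<1/2$ and $m\asymp\log 2F$.

If $k$ is finite, then $\gamma>1$, while the other $k-1$ embeddings of $\Q(\alpha)$ send $\gamma$ into the open unit disc. Hence
\begin{equation}\label{eq:deg}
\gamma^b\text{ has degree }k\text{ for every nonzero integer }b.
\end{equation}
For $k=2$ we have $\gamma=\varphi^m/\sqrt5$. We call a positive quadratic irrational \emph{admissible} if it is not of the form $\varphi^m/\sqrt5$. By \eqref{eq:deg}, an admissible number is never a main term.

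\begin{lem}\label{lem:exp}
Let $k+2\le m\le2^{k-1}$. Put $A:=m-k$, $z:=2^{-k-1}$, $w:=Az$ and
$$
B:=\begin{cases}A^2&\text{if }m\le2k+2,\\ (2k+1)A-(k-1)(k+2)&\text{if }m\ge2k+3.\end{cases}
$$
Then $0<B\le A^2$, and
$$
\log F_m^{(k)}=(m-2)\log2-w-\tfrac12Bz^2+O(w^3).
$$
\end{lem}

\begin{proof}
The formula of Cooper and Howard \cite{CH} reads
$$
\frac{F_m^{(k)}}{2^{m-2}}=1+\sum_{1\le j\le(m-1)/(k+1)}(-1)^j\left[\binom{m-jk}{j}-\binom{m-jk-2}{j-2}\right]z^j.
$$
If $m\le2k+2$, the right--hand side is $1-w$, which is \eqref{eq:block}. If $m\ge2k+3$, the $j$th bracket is at most $m^j<(2A)^j$ in absolute value, so the right--hand side is
$$
1-w+\tfrac12(A-k+1)(A-k-2)z^2+O(w^3).
$$
It remains to take logarithms.
\end{proof}

We also need the sizes of the small roots. For earlier results on their location, see \cite{Mane} and the references there. Put
$$
\psi(x):=(x-1)(x^k-x^{k-1}-\cdots-1)=x^{k+1}-2x^k+1.
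$$

\begin{lem}\label{lem:roots}
There are effective absolute constants $c_1,c_2>0$ such that, for large $k$, the roots of $\psi$ other than $\alpha$ can be labelled $\zeta_j$, $-k/2<j\le k/2$, with $\zeta_0=1$ and
$$
c_1j^2/k^3\le-\log|\zeta_j|\le c_2j^2/k^3.
$$
\end{lem}

\begin{proof}
The map $x\mapsto e^{2\pi ij/k}(2-x)^{-1/k}$, with the principal branch, sends the closed unit disc into itself and has derivative at most $1/k$ in modulus there. Let $\zeta_j$ be its fixed point. These are $k$ distinct roots of $\psi$, and $\zeta_0=1$.

Let $j\ne0$. As $|\arg(2-\zeta_j)|\le\pi/6$, we have $\zeta_j=\varrho e^{i\theta}$ with $|k\theta-2\pi j|\le\pi/6$. Thus $1-\cos\theta\asymp j^2/k^2$. Further,
$$
\varrho^{-2k}=|2-\zeta_j|^2=(2-\varrho)^2+4\varrho(1-\cos\theta)\in[1,9].
$$
This gives $k\log(1/\varrho)\asymp\log(1/\varrho)+j^2/k^2$, and the claim follows for large $k$.
\end{proof}

\begin{lem}\label{lem:indep}
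Let $\gamma_1,\gamma_2,\gamma_3$ be the main terms of three elements of $\cF$ of large finite orders $k_1<k_2<k_3$. Then $2,\gamma_1,\gamma_2,\gamma_3$ are multiplicatively independent.
\end{lem}

\begin{proof}
Lemma \ref{lem:roots} gives $k^{-4}\ll|f_k(\zeta_j)|<1$ for $j\ne0$. So a conjugate $\gamma'\neq\gamma$ of a main term satisfies $|\log|\gamma'||\ll\log k+m/k$. Since $m>k$ and $k$ is large, $|\log|\gamma'||\le(\log\gamma)/100$.

Suppose that $2^{b_0}\gamma_1^{b_1}\gamma_2^{b_2}\gamma_3^{b_3}=1$. Put $v_0:=b_0\log2$, $v_i:=b_i\log\gamma_i$ and $V:=\max_{1\le i\le3}|v_i|$. Let $G$ be the Galois group of a normal number field containing the $\gamma_i$, and let $H_i$ be the stabilizer of $\gamma_i$, which has index $k_i$. Conjugating the relation gives
$$
\Big|v_0+\sum_{i:\,\sigma\in H_i}v_i\Big|\le0.03V\qquad\text{for all }\sigma\in G.
$$
Some $\sigma$ lies in no $H_i$, so $|v_0|\le0.03V$. A group is not the union of two proper subgroups, so some $\sigma$ lies in $H_1\setminus(H_2\cup H_3)$. This gives $|v_1|\le0.06V$. Taking $\sigma\in H_2\setminus H_3$ gives $|v_2|\le0.12V$, and $\sigma=1$ gives $|v_3|\le0.24V$. Hence $V=0$, and all the $b_i$ vanish.
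\end{proof}

\subsection{Linear forms in logarithms and power sums}
We use the following consequence of the main result of \cite{Mat}.

\begin{thm}[Matveev]\label{thm:mat}
Let $t\le7$, and let $\eta_1,\ldots,\eta_t$ be positive elements of a real number field of degree $D$. Let $b_1,\ldots,b_t$ be integers of absolute value at most $B$, where $B\ge3$. If $\Lambda:=\sum b_i\log\eta_i\ne0$, then
$$
-\log|\Lambda|\le CD^{t+3}(\log B)\prod_{i=1}^t(1+h(\eta_i))
$$
with an effective absolute constant $C$.
\end{thm}

The next lemma and its proof are a form of the power sum argument of Lagarias, Montgomery and Odlyzko \cite{LMO}.

\begin{lem}\label{lem:turan}
Let $z_1,\ldots,z_n$ be complex numbers with $\max|z_i|=|z_1|=1$, and let $L\ge24\sum|z_i|$ be an integer. Then $|\sum_iz_i^l|\ge1/8$ for some $1\le l\le L$.
\end{lem}

\begin{proof}
Put $P(z):=\operatorname{Re}\sum_{l=1}^L(1-\frac l{L+1})z^l$. By the positivity of Fej\'er's kernel, $P(z)\ge-1/2$ for $|z|\le1$. Also $|P(z)|\le3|z|/2$ for $|z|\le1/3$. So $P(z)\ge-3|z|/2$ for $|z|\le1$. As $P(1)=L/2$, we obtain
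\begin{multline*}
\sum_{l=1}^L\Big(1-\frac l{L+1}\Big)(1+\operatorname{Re}z_1^l)\operatorname{Re}\sum_iz_i^l\\
=\sum_i\Big(P(z_i)+\frac{P(z_iz_1)+P(z_i\bar z_1)}2\Big)\ge\frac L4-3\sum_i|z_i|\ge\frac L8.
\end{multline*}
The left--hand side is at most $L\max_l|\sum_iz_i^l|$.
\end{proof}

\subsection{Pell equations}
The following fact is also used in \cite{DL}.

\begin{lem}\label{lem:two}
If $x_n$ is a power of $2$, then $n=1$.
\end{lem}

\begin{proof}
For even $n$, the number $x_n=2x_{n/2}^2-\epsilon^{n/2}$ is odd and larger than $1$. For odd $n$, the recurrence $x_{n+2}=2x_2x_n-x_{n-2}$, with $x_{-1}=\epsilon x_1$, shows that $x_n/x_1$ is an odd integer. It is larger than $1$ if $n>1$.
\end{proof}

\section{Bounding the solutions and their orders}

Our first bound does not involve the order.

\begin{lem}\label{lem:A}
Let $Y\ge2$, and let $a>0$ and $\delta\ge5/4$ be algebraic numbers of degree at most $4$ and height at most $Y$. Suppose that $n\ge0$ is an integer, that $\xi:=a\delta^n$ is admissible, and that $|F-\xi|\le2$ for some $F\in\cF$. Then $\log F\ll Y^{20}$.
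\end{lem}

\begin{proof}
We may assume that the index $m$ of $F$ is large and that $m\ge Y$. Then $n\ll m$. If $m\le2^{k/2}$, which includes the case $k=\infty$, Lemma \ref{lem:exp} gives
$$
0<|\log a+n\log\delta-(m-2)\log2|\ll2^{-k/2}+F^{-1}.
$$
By Theorem \ref{thm:mat}, $\min\{k,m\}\ll Y^2\log m$. This settles the case $k=\infty$. For finite $k$ it gives $k\ll Y^2\log m$, which is trivially true also when $m>2^{k/2}$. Since $\xi$ is admissible,
$$
0<|\log a+n\log\delta-\log f_k(\alpha)-(m-1)\log\alpha|\ll F^{-1}.
$$
Theorem \ref{thm:mat} with $D\le16k$ now yields $m\ll k^8Y^2\log m\ll Y^{18}(\log m)^9$.
\end{proof}

Next we show that an approximate multiplicative relation forces all the orders to be large, unless it comes from an exact one.

\begin{lem}\label{lem:B}
Let $X$ be large and $t\le3$. Let $F_1,\ldots,F_t\in\cF$ have orders $k_i$ and main terms $\gamma_i$, with $X^{1/21}\le\log F_i\le X$. Let $b_0,\ldots,b_t$ be integers of absolute value at most $X^2$, such that $b_1\cdots b_t\ne0$ and
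$$
\Big|b_0\log2+\sum_{i=1}^tb_i\log F_i\Big|\le\frac{X^2}{\min F_i}.
$$
Then one of the following holds, where $c_0:=10^{-10}$:
\begin{itemize}
\item[(i)] $k_i>X^{c_0}$ for every $i$;
\item[(ii)] $2^b\prod_{i\in I}\gamma_i^{b_i}=1$ for a nonempty set $I$ of indices with finite $k_i$ and an integer $b$, where $b=b_0$ if $I=\{1,\ldots,t\}$.
\end{itemize}
\end{lem}

\begin{proof}
For some $\theta\in\{10^{-4},10^{-6},10^{-8},10^{-10}\}$, the interval $(X^\theta,X^{100\theta}]$ contains no $k_i$. Put $I:=\{i:k_i\le X^\theta\}$. If $I$ is empty, then (i) holds. Otherwise, in the given form, we replace $F_i$ by $\gamma_i=f_{k_i}(\alpha_i)\alpha_i^{m_i-1}$ for $i\in I$, and by $2^{m_i-2}$ for $i\notin I$. By Lemma \ref{lem:exp}, the resulting form $\Lambda$ satisfies
$$
|\Lambda|\ll X^2\exp(-X^{1/21})+X^32^{-X^{100\theta}}\ll\exp(-X^{100\theta}/2).
$$
It involves at most seven logarithms, with coefficients $O(X^3)$, in a field of degree at most $X^{3\theta}$. If $\Lambda\ne0$, Theorem \ref{thm:mat} gives $X^{100\theta}\ll X^{30\theta}(\log X)^4$, which is false. So $\Lambda=0$, and (ii) holds.
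\end{proof}

\section{The right--hand sides $\pm1$, $\pm2$ and $\pm4$}

We prove Theorems \ref{thm:1} and \ref{thm:2} together. Let $N\in\{1,2,4\}$, and define $e\in\{1,\frac12,0\}$ by $4^e=4/N$. For $i=1,2$, let $u_i,v_i$ be positive integers with
$$
u_i^2-dv_i^2=\epsilon_iN,\qquad\epsilon_i\in\{\pm1\},\qquad u_i\in\cF,\qquad u_1<u_2.
$$
Let $k_i,m_i,\gamma_i$ be the order, index and main term of $u_i$. We assume that $X:=\log u_2$ is large.

\subsection{Both orders are large}
Put $\rho_i:=(u_i+v_i\sqrt d)/\sqrt N$. Then $1<\rho_1<\rho_2$, and
\begin{equation}\label{eq:rho}
\rho_i+\epsilon_i\rho_i^{-1}=2^eu_i.
\end{equation}
The number $\rho_i^2\in\Q(\sqrt d)$ has norm $1$ and integer trace $4^eu_i^2-2\epsilon_i$. Hence $\rho_i=\delta^{l_i}$, where $\delta\ge\sqrt\varphi$ is the square root of the fundamental unit of $\Q(\sqrt d)$ and $1\le l_1<l_2\ll X$ are integers. We have $h(\delta)\ll\log2u_1$. The number $\sqrt N\delta^{l_2}/2$ lies within $2$ of $u_2$. It is admissible, as its norm is $\pm N/4\ne\pm1/5$. By Lemma \ref{lem:A}, we get $\log u_1\ge X^{1/21}$.

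Eliminating $\delta$ from \eqref{eq:rho} gives
$$
|2e(l_2-l_1)\log2+2l_2\log u_1-2l_1\log u_2|\ll X/u_1.
$$
Suppose that alternative (ii) of Lemma \ref{lem:B} holds. By \eqref{eq:deg}, the set $I$ is not a singleton. So both orders are finite and $(4^e\gamma_1^2)^{l_2}=(4^e\gamma_2^2)^{l_1}$. Comparing degrees gives $k_1=k_2=:k$. Taking norms gives $|\mathcal N_{\Q(\alpha)/\Q}(4^ef_k(\alpha)^2)|=1$, contrary to \eqref{eq:norm}. Therefore
$$
k_1,k_2>X^{c_0}.
$$
In particular, $2^{-k_i}$ and $2^{-m_i}$ are negligible.

\subsection{Comparing two expansions}
We omit the subscript $i$ for a moment. Put $E:=m-2+e$. For finite $k$, let $A,B,z$ be as in Lemma \ref{lem:exp}, and put
$$
r:=A-2,\qquad\mu:=\frac{\epsilon\,4^{-E}}{(Az)^2}=\frac{\epsilon\,4^{1-e-r}}{(r+2)^2}.
$$
Then $E=k+r+e$, and
\begin{equation}\label{eq:mu}
|\mu|=4^{-e}\quad\text{if }r=0,\qquad|\mu|\le1/9\quad\text{if }r\ge1.
\end{equation}
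We distinguish three types of $u$, and define $w$ and $p$ accordingly:
$$
\begin{array}{llll}
\text{type 0:}&k=\infty,&w:=\epsilon\,4^{-E},&p:=3;\\
\text{type I:}&0\le r\le k,&w:=Az,&p:=1+2\mu;\\
\text{type II:}&r\ge k+1,&w:=Az,&p:=B/A^2.
\end{array}
$$
With $G:=2^eu$, equation \eqref{eq:rho} gives
$$
\log\rho=\log G-\epsilon G^{-2}-\tfrac32G^{-4}+O(G^{-6}).
$$
The term $\epsilon G^{-2}$ equals $w$ for type 0, equals $\mu w^2+O(w^3)$ for type I, and is $O(w^4)$ for type II. So Lemma \ref{lem:exp} shows that, for all types,
\begin{equation}\label{eq:logrho}
\log\rho=E\log2-w-\tfrac12pw^2+O(|w|^3),
\end{equation}
where $w$ is negligible and $|p|\le3$.

For type II we have
\begin{equation}\label{eq:II}
2k<Ep\le\tfrac94k+2.
\end{equation}
Indeed, $A+k-2\le E\le A+k$. The expression
$$
(A+k-2)B-2kA^2=A^2+(k^2-4k)A-(k-2)(k-1)(k+2)
$$
increases with $A$, and equals $k^2-2k+5>0$ at $A=k+3$. This proves the lower bound. The upper bound follows from $B\le(2k+1)A-k^2$, which gives $Ep\le k(1+k/A)(2-k/A)+2$.

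Now put $\nu:=l_2/l_1>1$, and insert \eqref{eq:logrho} into $\log\rho_2=\nu\log\rho_1$. First, $E_2-\nu E_1$ is negligible and its denominator divides $2l_1$, so it is zero. Next, $w_2/(\nu w_1)-1$ is negligible. The quotient $w_2/(\nu w_1)$ is a power of $2$ times a fraction with numerator and denominator $O(X^2)$. The exponent of that power must be $O(\log X)$, so the quotient equals $1$. Comparing what remains, we obtain
\begin{equation}\label{eq:three}
E_2=\nu E_1,\qquad w_2=\nu w_1,\qquad\nu p_2=p_1+O(X|w_2|).
\end{equation}
In particular,
\begin{equation}\label{eq:inv}
E_2p_2-E_1p_1\quad\text{is negligible.}
\end{equation}
If $u_2$ had type 0, then $|w_2|=4^{-E_2}<4^{-E_1}\le|w_1|$, contrary to \eqref{eq:three}. So $k_2$ is finite, and $w_1,w_2>0$.

\subsection{The case $k_1=\infty$}\label{sub:inf}
Here $u_1=2^a$ and $E_1=a+e$. From $w_2=\nu w_1$ we get $\epsilon_1=1$ and $k_2=2E_1+O(\log X)$. Thus $E_1p_1=\frac32k_2+O(\log X)$. By \eqref{eq:II} and \eqref{eq:inv}, the number $u_2$ has type I. Hence $\nu(1+2\mu_2)-3$ is negligible.

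Suppose that $\nu\ne3$. Then $|\nu-3|\gg X^{-1}$, so $|\mu_2|\gg X^{-2}$ and $r_2=O(\log X)$. It follows that $\nu=E_2/E_1=2+o(1)$, and then that $\mu_2=1/4+o(1)$. By \eqref{eq:mu}, $e=1$ and $\mu_2=1/4$. So $\nu-2$ is negligible, and hence zero. We conclude that $N=1$ and $\rho_2=\rho_1^2$.

Suppose that $\nu=3$. Then $u_2+v_2\sqrt d=(u_1+v_1\sqrt d)^3/N$, so $\epsilon_2=1$ and
$$
u_2=2^{3a+2e}-3\cdot2^a,\qquad m_2-2=3E_1-e=3a+2e.
$$
By \eqref{eq:block}, $(r_2+2)2^{r_2-1}=3\cdot2^a$. Thus $r_2+2=3\cdot2^b$ and $a=3\cdot2^b+b-3$. As $a$ is large, $a\in\cA$.

\subsection{The case $k_1<\infty$}\label{sub:fin}
Put $j:=k_2-k_1$. By \eqref{eq:three},
$$
A_2=2^j\nu A_1,\qquad\frac{A_2}{E_2}=2^j\frac{A_1}{E_1},\qquad j=O(\log X).
$$
We have $A_i/E_i=1-(k_i-2+e)/E_i$ and $E_2>E_1$. If $j\le0$, this gives $A_2/E_2>A_1/E_1$, a contradiction. So $j\ge1$, and then $A_1/E_1<1/2$. It follows that $A_1<k_1-1$ and $E_1<2k_1-2$. In particular, $u_1$ has type I.

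Assume that $u_2$ has type II. By \eqref{eq:II} and \eqref{eq:inv},
\begin{equation}\label{eq:window}
2k_1+\tfrac32<E_1p_1<\tfrac52k_1.
\end{equation}
If $r_1\ge k_1/2$, then $\mu_1$ is negligible and $E_1p_1<2k_1$. If $1\le r_1<k_1/2$, then $E_1p_1\le\frac{11}9(\frac32k_1+1)<2k_1$. If $r_1=0$, then \eqref{eq:mu} shows that either $E_1p_1\le2k_1+1$ or $E_1p_1=3k_1$. Each possibility contradicts \eqref{eq:window}. So $u_2$ has type I, and
\begin{equation}\label{eq:last}
\nu(1+2\mu_2)=1+2\mu_1+O(X^22^{-k_2}).
\end{equation}

Since $\nu=A_2/(2^jA_1)>1$, we have
$$
\frac1{A_2}<\nu-1=\frac{j+r_2-r_1}{E_1}<\frac{2A_2}{k_1}.
$$
So $A_2>\sqrt{k_1/2}$, and $\mu_2$ is negligible. By \eqref{eq:last}, so is $\nu-1-2\mu_1$. As $\nu-1\gg X^{-1}$, we deduce that $\epsilon_1=1$ and $r_1=O(\log X)$. Then $\mu_1$ has denominator $X^{O(1)}$, so $\nu=1+2\mu_1$ exactly.

Now \eqref{eq:last} gives $\mu_2=O(X^22^{-k_2})$, whence $k_2/2-O(\log X)\le r_2\le k_2$. Therefore
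$$
\tfrac32-o(1)\le\frac{E_2}{E_1}=1+2\mu_1\le2+o(1).
$$
By \eqref{eq:mu}, $r_1=0$ and $(e,\nu)$ is $(\frac12,2)$ or $(1,\frac32)$. In the first case $E_2=2E_1$ is an integer, whereas $E_2=m_2-\frac32$. So $N=1$ and $\nu=3/2$.

As $E_2=3(k_1+1)/2$ is an integer, we can write $k_1=2a+1$. Then $u_1=2^{2a+1}-1$, so $\rho_1=\rho^2$ and $\rho_2=\rho^3$ with $\rho:=2^a+\sqrt{4^a-1}$. Moreover $\rho=\rho_2/\rho_1\in\Z[\sqrt d]$, so $2^a$ is the $x$--coordinate of a solution of $x^2-dy^2=1$. Finally, $u_2=2^{3a+2}-3\cdot2^a$ and $m_2-2=3a+2$. This gives $a\in\cA$ as in Subsection \ref{sub:inf}.

\subsection{Conclusion}
For $N\in\{2,4\}$, only the case $\nu=3$ of Subsection \ref{sub:inf} is possible. This proves Theorem \ref{thm:2}. For $N=1$, we found in each case a solution $\rho=2^a+v\sqrt d$ of norm $1$ such that $(\rho_1,\rho_2)$ is $(\rho,\rho^2)$, $(\rho,\rho^3)$ or $(\rho^2,\rho^3)$, with $a\in\cA$ in the last two cases. By Lemma \ref{lem:two}, $\rho$ is the smallest solution of \eqref{eq:pell}. This proves Theorem \ref{thm:1}.\qed

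\section{Powers of the dominant root}

In this section we prove the approximation result needed for Theorem \ref{thm:3}.

\begin{prop}\label{prop:approx}
Let $\alpha$ be the dominant root of any order $2\le k\le\infty$. If $q\ge1$ is an integer and $\omega>1$ is a quadratic unit with $\omega\ne\alpha^q$, then
$$
|\omega-\alpha^q|>\omega^{-C_3}.
$$
\end{prop}

The powers of $\omega$ are very close to integers. We show that this fails for one of the first few powers of $\alpha^q$.

\begin{lem}\label{lem:frac}
There is an effective absolute constant $L$ with the following property. If $k$ is large and finite, and $q\ge k/3$ is an integer, then
\begin{equation}\label{eq:frac}
\|\alpha^{lq}\|>2^{-lq/2}
\end{equation}
for some integer $1\le l\le L$.
\end{lem}

We shall find absolute constants $U$ and $W_0$ such that the lemma holds in the two ranges $q\ge Uk^3$ and $10k\le q\le k^3/W_0$. This suffices, because for $q\ge k/3$ one of $30q$ and $30\lceil UW_0\rceil q$ lies in one of these ranges. For an integer $Q\ge1$, put
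$$
S(Q):=\sum_{-k/2<j\le k/2}\zeta_j^Q.
$$
Since $\alpha^Q+S(Q)\in\Z$, we have $\|\alpha^Q\|=\|S(Q)\|$.

\subsection{The case $q\ge Uk^3$}
Choose $U\ge1$ with $\sum_{j\ne0}\exp(-c_1Uj^2)<1/2$. By Lemma \ref{lem:roots},
$$
\|\alpha^{lq}\|=\Big|\sum_{j\ne0}\zeta_j^{lq}\Big|\qquad(l\ge1).
$$
Put $\varrho:=\max_{j\ne0}|\zeta_j|\ge\exp(-c_2/k^3)\ge2^{-1/4}$. For $j\neq0$ we have
$$
|\zeta_j/\varrho|^q\le\min\{1,\exp(c_2-c_1j^2)\},
$$
and the sum of these numbers is $O(1)$. By Lemma \ref{lem:turan}, some $l=O(1)$ satisfies $\|\alpha^{lq}\|\ge\varrho^{lq}/8>2^{-lq/2}$.

\subsection{The case $10k\le q\le k^3/W_0$}
Put $W:=k^3/q\ge W_0$, where $W_0$ is large. The implied constants below do not depend on $W_0$. We suppose that \eqref{eq:frac} fails for $l=1,\ldots,9$, and derive a contradiction.

We first write $S(Q)$ as a series of positive terms. The circle $|x|=3/2$ encloses the $\zeta_j$ but not $\alpha$. On it we have $|x^k(2-x)|>1$ and
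$$
\psi(x)=-x^k(2-x)\big(1-x^{-k}(2-x)^{-1}\big).
$$
Integrating $x^Q\psi'(x)/\psi(x)$ by parts, as in the usual proof of Lagrange's inversion formula, gives
$$
S(Q)=-\frac Q{2\pi i}\oint x^{Q-1}\log\big(1-x^{-k}(2-x)^{-1}\big)\,dx=\sum_{j\ge1}\frac Qj\,[x^{kj-Q}](2-x)^{-j},
$$
where $[x^n]$ denotes the coefficient of $x^n$. That is,
\begin{equation}\label{eq:series}
S(Q)=\sum_{j\ge Q/k}\frac QT\binom Tj2^{-T},\qquad T:=(k+1)j-Q.
\end{equation}
Attach to each term the integer $s:=T-2j=(k-1)j-Q$. Then
\begin{equation}\label{eq:sT}
|s|\le T,\qquad2Q=(k-1)T-(k+1)s.
\end{equation}
Stirling's formula gives the standard estimate
\begin{equation}\label{eq:gauss}
\binom Tj2^{-T}\ll T^{-1/2}\exp\Big(-\frac{s^2}{4T}\Big).
\end{equation}
At most one term of \eqref{eq:series} has $|s|<(k-1)/2$. We call it the central term and denote it by $M(Q)$, with $M(Q):=0$ if there is none. Put $R(Q):=S(Q)-M(Q)$.

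\medskip
\noindent{\bf Step 1.} {\it The central terms are close to positive integers.}
Let $Q=lq$ with $1\le l\le9$. For a noncentral term, \eqref{eq:sT} gives $T\ll q/k+|s|$, so $s^2/T\gg\min\{W,k\}$. By \eqref{eq:gauss}, the term is $\ll Q|s|^{-3}\exp(-s^2/8T)$. The values of $s$ are spaced $k-1$ apart and $Q\ll k^3$, so
$$
R(Q)\ll\exp(-c\min\{W,k\})
$$
for an absolute $c>0$. On the other hand, there is a term with $k\le s<2k$. It has $T\le Q$ and $\binom Tj\ge\binom{2j}j\ge4^j/T$. As $Q\ge10k$, we get
$$
R(Q)\ge4^{-k}/Q>2^{-Q/2}.
$$
Let $a_l$ be the integer nearest to $S(lq)$. By assumption, $|a_l-S(lq)|\le2^{-lq/2}<R(lq)$. Hence
\begin{equation}\label{eq:al}
0<a_l-M(lq)<2R(lq)\ll\exp(-c\min\{W,k\})\qquad(1\le l\le9).
\end{equation}
In particular, $a_l\ge1$ and $M(lq)>1/2$.

\medskip
\noindent{\bf Step 2.} {\it The position of the central terms.}
From now on, $T,j,s$ are the parameters of the central term for $Q=q$. The denominator of $M(q)$ is at most $T2^T\le4^T$, so \eqref{eq:al} gives $T\gg\min\{W,k\}$. Also $T\ge q/k=k^2/W$ by \eqref{eq:sT}. Together these bounds show that $T\gg k$.

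From $M(q)>1/2$ and \eqref{eq:gauss} we get $s^2\ll T\log k$, so $|s|\le T/2$. Now \eqref{eq:sT} gives
\begin{equation}\label{eq:WT}
T\asymp k^2/W,\qquad\text{and hence}\qquad W\ll k\ll T.
\end{equation}
It follows that $qT^{-3/2}\asymp\sqrt W$. Using $M(q)>1/2$ and \eqref{eq:gauss} once more, we find
$$
s^2\ll T\log W\ll k^2(\log W)/W.
$$
As $W_0$ is large, $9|s|<(k-1)/2$. So for $l\le9$ the central term for $Q=lq$ has parameters $lT,lj,ls$, and
$$
M(lq)=\frac qT\binom{lT}{lj}2^{-lT}\ll\sqrt W.
$$

\medskip
\noindent{\bf Step 3.} {\it A rational approximation to $\sqrt6$.}
Both $j$ and $T-j$ are at least $T/4$. By Stirling's series,
$$
\sqrt l\,M(lq)=Z_0Z_1^l\exp\big(\kappa/l+O(T^{-3})\big),\qquad\kappa:=\frac1{12}\Big(\frac1T-\frac1j-\frac1{T-j}\Big),
$$
where $Z_0,Z_1>0$ do not depend on $l$. For $l=1,2,4,5$, the number $P_l:=l(10-l)$ takes the values $9,16,24,25$. With $Z:=Z_0^2Z_1^{10}$ we have
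$$
\sqrt{P_l}\,M(lq)M((10-l)q)=Z\Big(1+\frac{10\kappa}{P_l}+\frac{50\kappa^2}{P_l^2}+O(T^{-3})\Big).
$$
In particular, $Z\ll W$. Fix integers $\lambda_1,\lambda_2,\lambda_4,\lambda_5$, not all zero, with $\sum_l\lambda_lP_l^{-i}=0$ for $i=0,1,2$. By Vandermonde's determinant, none of them is zero. By \eqref{eq:al} and \eqref{eq:WT}, for an absolute $c'>0$,
\begin{multline*}
\big|3\lambda_1a_1a_9+4\lambda_2a_2a_8+5\lambda_5a_5^2+2\lambda_4a_4a_6\sqrt6\big|\\
\ll WT^{-3}+\sqrt W\exp(-c'W)\ll W^{-2}.
\end{multline*}
The left--hand side is $|u+v\sqrt6|$ with integers $u,v=O(W)$ and $v\ne0$. Since $|u^2-6v^2|\ge1$, it is $\gg W^{-1}$. This is a contradiction for large $W_0$, and Lemma \ref{lem:frac} is proved.\qed

\subsection{Proof of Proposition \ref{prop:approx}}
Suppose that $0<|\omega-\alpha^q|\le\omega^{-C_3}$. Note that $\omega\ge\varphi$ and $\alpha^q\le2\omega$. The number $\omega-\alpha^q$ is a nonzero algebraic integer whose conjugates have modulus at most $3\omega$. Thus $|\omega-\alpha^q|\ge(3\omega)^{-2\deg\alpha}$. Taking $C_3$ large, we may therefore assume that $k$ is finite and large. Taking a norm also gives
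\begin{equation}\label{eq:liou}
|2^q-\omega|\ge(2^q+1)^{-1}\ge2^{-q-1}
\end{equation}
for every $q\ge1$ and every quadratic unit $\omega>1$.

If $q<k/3$, then $0<2^q-\alpha^q\le q2^{q-k}\le2^{-q-2}$. By \eqref{eq:liou}, $|\omega-\alpha^q|\ge2^{-q-2}\ge1/(16\omega)$, a contradiction.

Let $q\ge k/3$. If $C_3$ is large in terms of $L$, then for all $1\le l\le L$ we have
$$
|\alpha^{lq}-\omega^l|\le l(2\omega)^{l-1}\omega^{-C_3}\le\omega^{-l}.
$$
As $\|\omega^l\|\le\omega^{-l}$, it follows that $\|\alpha^{lq}\|\le2\omega^{-l}\le4\alpha^{-lq}\le2^{-lq/2}$. This contradicts Lemma \ref{lem:frac}.\qed

\section{An arbitrary right--hand side}

We now prove Theorem \ref{thm:3}. For a positive solution of \eqref{eq:N}, put $\beta:=x+y\sqrt d$. According to the coordinate under study, put
$$
(F,\xi):=(x,\beta/2)\qquad\text{or}\qquad(F,\xi):=\big(y,\beta/(2\sqrt d)\big).
$$
Then $F$ is the trace of $\xi$. If $F\ge|N|$, then $|F-\xi|\le|N|/(2\beta)\le1/2$. The norm of $\xi$ is $N/4$ or $-N/(4d)$, whereas $\varphi^m/\sqrt5$ lies in $\Q(\sqrt5)$ and has norm $\pm1/5$. So $\xi$ is admissible, outside the case excluded in the theorem.

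\subsection{Solutions generating the same ideal}
The ring of integers of $\Q(\sqrt d)$ has at most $\tau(|N|)$ ideals of norm $|N|$. It therefore suffices to bound, by an absolute constant, the number of solutions with $F\in\cF$ and $F\ge|N|$ for which $\beta$ generates a given ideal.

Let $F_0<F_1<\cdots<F_t$ come from such solutions. Suppose that $t$ is large. Then $X:=\log F_t\ge\log t$ is large too. With $\delta$ now denoting the fundamental unit of $\Q(\sqrt d)$, we have
$$
\xi_i=\xi_0\delta^{n_i},\qquad0=n_0<n_1<\cdots<n_t\ll X.
$$
Here $\delta\le\delta^{n_1}\le3F_1$. The number $N\delta^{n_1}=N\beta_1/\beta_0$ is an irrational element of $\Z[\sqrt d]$, so it differs from its conjugate by at least $2\sqrt d$. Thus $\sqrt d\le|N|\delta^{n_1}\le3F_1^2$. It follows that $h(\delta)$ and $h(\xi_0)$ are $O(\log F_1)$. Lemma \ref{lem:A}, applied to $F_t$, gives $\log F_1\ge X^{1/21}$.

Let $s$ be a large absolute constant, and let $t$ be large in terms of $s$. Among $F_1,\ldots,F_t$ there are either $s$ numbers of the same order, or $s$ numbers whose orders are finite, distinct and large enough for Lemma \ref{lem:indep}. We relabel them $F_1<\cdots<F_s$, and keep the value of $X$. For any three of the indices there are nonzero integers $b_i=O(X)$ with $\sum b_i=\sum b_in_i=0$. These satisfy
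\begin{equation}\label{eq:triple}
\sum b_i\log\xi_i=0,\qquad\text{and so}\qquad\sum b_i\log F_i=O(X/\min F_i).
\end{equation}

If the orders are equal, then \eqref{eq:triple} shows that $(\sum b_im_i)\log\alpha$ is negligible. If they are distinct, Lemmas \ref{lem:indep} and \ref{lem:B} give $k_i>X^{c_0}$ for all $i$, and then $(\sum b_im_i)\log2$ is negligible by Lemma \ref{lem:exp}. In both cases $\sum b_im_i=0$, so the points $(n_i,m_i)$ lie on a line. Its slope is positive, because $(n_2-n_1)\log\delta\ge\log\varphi$ differs negligibly from $(m_2-m_1)\log\alpha$ or $(m_2-m_1)\log2$, respectively. Hence there are positive integers $g,q$ and integers $0=j_1<\cdots<j_s\ll X$ such that
\begin{equation}\label{eq:line}
m_i=m_1+qj_i,\qquad\xi_i=\xi_1\omega^{j_i},\qquad\omega:=\delta^g.
\end{equation}

\subsection{The case of equal orders}
Here $\gamma_i=\gamma_1\alpha^{qj_i}$ and $|\xi_i-\gamma_i|\le1$. Using this for $i=s-1$ and $i=s$, we get
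$$
|\log\omega-q\log\alpha|\ll F_{s-1}^{-1}\ll\omega^{2-s}.
$$
So $|\omega-\alpha^q|\ll\omega^{3-s}$. Since $s$ is large and $\omega\ge\varphi$, Proposition \ref{prop:approx} gives $\omega=\alpha^q$. For finite $k$ the number $\alpha^q$ has degree $k$, and for $k=\infty$ it is rational. Hence $k=2$ and $\Q(\sqrt d)=\Q(\sqrt5)$.

Now both $\xi_i$ and $\gamma_i=\varphi^{m_i}/\sqrt5$ have trace $F_i$. So $\xi_1-\gamma_1$ and $(\xi_1-\gamma_1)\omega^{j_2}$ have trace zero. As $\omega^{j_2}$ is irrational, $\xi_1=\gamma_1$. This contradicts the admissibility of $\xi_1$.

\subsection{The case of distinct orders}
Let $A_i,B_i,z_i,w_i$ be as in Lemma \ref{lem:exp}. Put
$$
\Delta_i:=(m_i-2)\log2-\log\xi_i,\qquad\sigma:=q\log2-\log\omega.
$$
By \eqref{eq:line} and Lemma \ref{lem:exp},
\begin{equation}\label{eq:Delta}
\Delta_1+\sigma j_i=\Delta_i=A_iz_i+\tfrac12B_iz_i^2+O(w_i^3+2^{-m_i}).
\end{equation}
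So the $\Delta_i$ and $\sigma$ are negligible. By \eqref{eq:liou}, $|\sigma|\gg4^{-q}$. In particular, $q$ exceeds a fixed positive power of $X$.

At most one index has $|\Delta_i|<|\sigma|/2$. From now on, $i$ runs over three of the last four indices, chosen so that $|\Delta_i|\ge|\sigma|/2$. For these, $m_i\ge(s-4)q\ge6q$, and so $2^{-m_i}\ll|\Delta_i|^3$. Therefore $\Delta_i\asymp w_i$, and the error term in \eqref{eq:Delta} is $O(w_i^3)$.

From $w_i\gg4^{-q}$ we get $k_i\le2q+O(\log X)\le3q$. Hence
\begin{equation}\label{eq:km}
k_i/m_i\le3/(s-4),
\end{equation}
and in particular $m_i\ge2k_i+3$. Any two of the three $\Delta_i$ differ by $O(X|\sigma|)$, so their ratio is $O(X)$. Consequently, the three orders differ from each other by $O(\log X)$.

Let $k$ be the largest of these orders, and put $z:=2^{-k-1}$. Take the $b_i$ as in \eqref{eq:triple}, so that $\sum b_im_i=\sum b_i\Delta_i=0$. By \eqref{eq:Delta}, the sum $\sum b_iA_iz_i$ has size at most $X^{O(1)}z^2$. It is an integer multiple of $z$, so it vanishes. Then $\sum b_iB_iz_i^2$ has size at most $X^{O(1)}z^3$. It is an integer multiple of $z^2$, so it vanishes too. Thus the $3\times3$ matrix with rows
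$$
\Big(1,\ \frac{A_i}{m_i}\,z_i,\ \frac{B_i}{2km_i}\,z_i^2\Big)
$$
is singular.

By \eqref{eq:km} and the formula for $B_i$, both $A_i/m_i$ and $B_i/(2km_i)$ are $1+O(1/s)$ once $X$ is large in terms of $s$. The $z_i$ are distinct powers of $2$. If $z'>z''$ are the two largest, then their Vandermonde determinant has modulus at least $\frac3{16}(z')^2z''$, and each of its six terms has modulus at most $(z')^2z''$. So the determinant of our matrix has modulus at least $(\frac3{16}-O(1/s))(z')^2z''$. This is positive for large $s$, a contradiction.

Hence $t$ is bounded by an effective absolute constant, and Theorem \ref{thm:3} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BL} J. J. Bravo and F. Luca, \emph{Coincidences in generalized Fibonacci sequences}, J. Number Theory 133 (2013), 2121--2137.

\bibitem{CH} C. Cooper and F. T. Howard, \emph{Some identities for $r$-Fibonacci numbers}, Fibonacci Quart. 49 (2011), 231--243.

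\bibitem{DL} M. Ddamulira and F. Luca, \emph{On the $x$-coordinates of Pell equations which are $k$-generalized Fibonacci numbers}, J. Number Theory 207 (2020), 156--195; arXiv:1803.10434.

\bibitem{DD} G. P. Dresden and Z. Du, \emph{A simplified Binet formula for $k$-generalized Fibonacci numbers}, J. Integer Seq. 17 (2014), Article 14.4.7.

\bibitem{FL} B. Faye and F. Luca, \emph{On $Y$-coordinates of Pell equations which are members of a fixed binary recurrence}, New York J. Math. 26 (2020), 184--206.

\bibitem{GL} C. A. G\'omez and F. Luca, \emph{Multiplicative independence in $k$-generalized Fibonacci sequences}, Lith. Math. J. 56 (2016), 503--517.

\bibitem{HS} L. Hajdu and P. Sebesty\'en, \emph{Terms of recurrence sequences in the solution sets of generalized Pell equations}, Int. J. Number Theory 18 (2022), 1605--1612.

\bibitem{KLT} B. Kafle, F. Luca and A. Togb\'e, \emph{On the $x$-coordinates of Pell equations which are Fibonacci numbers II}, Colloq. Math. 149 (2017), 75--85.

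\bibitem{LMO} J. C. Lagarias, H. L. Montgomery and A. M. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. 54 (1979), 271--296.

\bibitem{LMST} F. Luca, A. Montejano, L. Szalay and A. Togb\'e, \emph{On the $X$-coordinates of Pell equations which are Tribonacci numbers}, Acta Arith. 179 (2017), 25--35.

\bibitem{LT} F. Luca and A. Togb\'e, \emph{On the $x$-coordinates of Pell equations which are Fibonacci numbers}, Math. Scand. 122 (2018), 18--30.

\bibitem{Mane} S. R. Mane, \emph{Solutions for $k$-generalized Fibonacci numbers using Fuss--Catalan numbers}, arXiv:2410.07922.

\bibitem{Mar} D. Marques, \emph{The proof of a conjecture concerning the intersection of $k$-generalized Fibonacci sequences}, Bull. Braz. Math. Soc. 44 (2013), 455--468.

\bibitem{Mat} E. M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II}, Izv. Math. 64 (2000), 1217--1269.

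\end{thebibliography}

\end{document}
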